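# Invariants of ℤ/d-homology spheres from nilpotent quotients of the level-d mapping class group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pitsch and Riba determined the $\mathbb Z/p$-valued invariants of rational homology spheres whose coboundary comes from the abelianization of the level-$p$ mapping class group, for primes $p\ge5$. We solve this problem for every level $d\ge2$ and every coefficient group, and also for the nilpotent quotient of class two. All the resulting invariants are homological. For $p\ge 5$ this fails in class three. We then treat all nilpotent quotients at once. For odd $d$, the Casson invariant is the only obstruction to obtaining an additive finite type invariant modulo $d^j$ from such a quotient.

## 1. Introduction

### Setting

Let $\mathcal M=\bigcup_g\mathcal M_{g,1}$ be the stable mapping class group. Let $\pi:\mathcal M\to Sp=\bigcup_g Sp_{2g}(\mathbb Z)$ be the action on homology, and let $T=\ker\pi$ be the Torelli group. Write $\Gamma(L)\subset Sp$ and $\Gamma_g(L)\subset Sp_{2g}(\mathbb Z)$ for the principal congruence subgroups. Fix $d\ge2$ and put
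$$G=\mathcal M[d]=\pi^{-1}\Gamma(d),\qquad G_k=\gamma_kG,$$
where $\gamma_1G=G$ and $\gamma_{k+1}G=[G,\gamma_kG]$.

For $x\in\mathcal M$, let $S_x$ be the oriented manifold obtained by twisting the standard Heegaard splitting of $S^3$ by $x$. Then $\mathcal S_{\mathbb Z}=\{S_x:x\in T\}$ is the set of integral homology spheres. By [PR1, Theorem 1.1], the set $\mathcal S[d]=\{S_x:x\in G\}$ consists of the rational homology spheres with $|H_1|\equiv\pm1\pmod d$.

Let $A$ be an abelian group. We regard an invariant $F:\mathcal S[d]\to A$ with $F(S^3)=0$ as a function on $G$. Its *cocycle* is
$$C_F(x,y)=F(x)+F(y)-F(xy).$$

Let $Q_k$ be the quotient of $\mathcal S[d]$ by the relations $S_x\sim S_{xz}$ for $x\in G$, $z\in G_k$. Thus $F$ factors through $G/G_k$ exactly when it factors through $Q_k$. Define the quotient $\mathcal H_k$ of $\mathcal S_{\mathbb Z}$ in the same way, using $\gamma_kT$. This is the Goussarov–Habiro group of homology spheres modulo $Y_k$-equivalence.

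### Previous results

Pitsch and Riba [PR1, Theorem 1.4] treated the case where $d=p\ge5$ is prime and $A=\mathbb Z/p$. They proved that the invariants whose cocycle is pulled back from $G/G_2$ form a $p$-dimensional space of functions of $|H_1|\bmod p^3$. They also disproved Perron's conjectured extension of the Casson invariant $\lambda$ modulo $p$. They left the primes $2$ and $3$ open. I know of no later extension of their classification.

There are related results for integral homology spheres. All of them arise from the fourth term of the Johnson filtration [Fa], but not all from the fifth [PR2].

On the group-theoretic side, Hain and Matsumoto [HM] showed that the map from the pro-$\ell$ Torelli group to the relative pro-$\ell$ mapping class group has a nontrivial central kernel. Nowak [No] combined their work with a theorem of Deligne. He showed that $\mathrm{Mod}(\Sigma_g)/\gamma_kT$, for $g,k\ge3$, has an element of infinite order that dies in every finite quotient.

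### New results

For $k\geq 2$ put
$$m_k=\begin{cases}2d^k&\text{if $d$ is even and }k\ge3,\\ d^k&\text{otherwise,}\end{cases}\qquad U_k=\{u\in\mathbb Z/m_k: u\equiv\pm1 \bmod d\}/\pm1 .$$
Let $\nu_k(M)$ be the class of $|H_1(M;\mathbb Z)|$ in the multiplicative group $U_k$. We shall see that $Q_k$ is a finite abelian group under connected sum.

**Theorem A.** *Let $d\ge2$ be any integer.*

1. *For $k=2,3,4$, the map $\nu_k:Q_k\to U_k$ is an isomorphism.*
2. *Let $k\in\{2,3\}$ and let $A$ be any abelian group. The cocycle of $F:\mathcal S[d]\to A$ is pulled back from $G/G_k$ if and only if $F=f\circ\nu_{k+1}$, where $f:U_{k+1}\to A$ satisfies*
$$f(uw)=f(u)+f(w)\quad\text{for all }u\in U_{k+1},\ w\in\ker(U_{k+1}\to U_k).$$
3. *Both ranges are sharp if $d$ has a prime factor $p\ge5$. There is then an additive invariant $\Phi_p:\mathcal S[d]\to\mathbb Z/p$ that is nonzero on the Poincaré sphere, factors through $G/G_5$, and has cocycle pulled back from $G/G_4$. For $d=p$, the map $(\nu_5,\Phi_p):Q_5\to U_5\times\mathbb Z/p$ is an isomorphism.*

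The theorem of Pitsch and Riba is the case $k=2$, $d=p\ge5$, $A=\mathbb Z/p$ of part 2. Part 2 gives the same answer for $p=3$. For $d=k=2$, the invariants are the homomorphisms from $(\mathbb Z/16)^\times/\pm1\cong\mathbb Z/4$ to $A$.

To treat all $k$, put
$$\widehat Q=\varprojlim Q_k,\qquad \widehat U=\varprojlim U_k,\qquad \widehat{\mathcal H}=\varprojlim \mathcal H_k/d^k\mathcal H_k,\qquad \mathbb Z_d=\varprojlim\mathbb Z/d^k.$$
The Casson invariant extends to $\lambda:\widehat{\mathcal H}\to\mathbb Z_d$.

**Theorem B.** *For every $d\ge2$ there is an exact sequence*
$$0\to R\to\widehat{\mathcal H}\to\widehat Q\to\widehat U\to1$$
*with $\lambda(R)=\mathbb Z_d$ and $8(R\cap\ker\lambda)=0$.*

*If $d$ is odd, then $\lambda:R\to\mathbb Z_d$ is an isomorphism and*
$$\widehat Q\cong(1+d\mathbb Z_d)\times\ker(\lambda:\widehat{\mathcal H}\to\mathbb Z_d).$$
*Moreover, for odd $d$ and any homomorphism $v:\mathcal H_k\to\mathbb Z/d^j$, there is a unique $c\in\mathbb Z/d^j$ such that $v-c\lambda$ extends to an additive invariant of $\mathcal S[d]$ that factors through a nilpotent quotient of $G$.*

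Both theorems use the following integral counterpart of the results of [HM] and [No].

**Theorem C.** *For $g\ge3$, every finite-index subgroup of $\mathcal M_{g,1}$ contains an element $t$ of the Johnson kernel with $\lambda(S_t)=1$.*

Two points remain open. For even $d$, I do not know whether $R\cap\ker\lambda$ vanishes. For $d=2^a3^b$, I do not determine the first $k$ for which $\nu_k$ fails to be injective.

## 2. Standard facts

**(F1) Heegaard splittings** (see [PR1, §§2–3]). Let $\mathcal A,\mathcal B\subset\mathcal M$ be the two handlebody groups, and put $\mathcal{AB}=\mathcal A\cap\mathcal B$. Then $S_x\cong S_y$ if and only if $y\in\mathcal Ax\mathcal B$.

The groups $\pi\mathcal A$, $\pi\mathcal B$ and $\pi\mathcal{AB}$ consist of all block upper triangular, block lower triangular and block diagonal symplectic matrices, respectively. We identify the last with $GL=\bigcup GL_g(\mathbb Z)$. Let $N(x)$ be the determinant of the lower right block of $\pi(x)$. If $N(x)\neq0$, then $|H_1(S_x)|=|N(x)|$.

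Given $x,y\in\mathcal M$, some $\mu\in\mathcal{AB}$ moves $x$ to handles disjoint from those of $y$. Then $S_{\mu x\mu^{-1}y}=S_x\#S_y$. By flipping an unused handle we may assume that $\pi(\mu)\in SL$. It follows that connected sum makes $Q_k$ a commutative monoid.

**(F2) Arithmetic groups** [BMS, Me, Pu]. Let $g\ge3$. The level-$L$ subgroup of $SL_g(\mathbb Z)$ is normally generated in $SL_g(\mathbb Z)$ by the elementary matrix $e_{12}(L)$. The group $\Gamma_g(L)$ is normally generated in $Sp_{2g}(\mathbb Z)$ by the $L$-th power of a primitive transvection. The group $Sp_{2g}(\mathbb Z)$ is perfect and surjects onto $Sp_{2g}(\mathbb Z/L)$. Finally, $H_2(Sp;\mathbb Z)=\mathbb Z$.

**(F3) The Torelli group** [Jo]. In genus $g\ge3$ it is generated by finitely many bounding pair maps. It acts transitively on the nonseparating curves in a given homology class. With $H$ the first homology of the surface, there is an equivariant exact sequence
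$$0\to B_2\to H_1(T)\to\Lambda^3H\to0 .$$
Here $B_2$ has exponent $2$, and $\Gamma(2)$ acts trivially on it.

**(F4) Goussarov–Habiro theory** [Go, Ha1]; see also [Ma], and [MM, Lemma 2.1] for the description by Heegaard splittings. Each $\mathcal H_k$ is a finitely generated abelian group. The Casson invariant gives isomorphisms $\mathcal H_4\cong\mathcal H_3\cong\mathbb Z$. The kernel of $\mathcal H_5\to\mathcal H_4$ is a quotient of the group of connected trivalent diagrams with four vertices modulo AS and IHX. It is therefore cyclic after inverting $2$.

## 3. The groups $Q_k$

**Lemma 3.1.** *Let $j\ge1$ and let $X$ be one of $\mathcal M,\mathcal A,\mathcal B,\mathcal{AB}$. Then*
$$\pi(X\cap G_j)\supset\pi(X)\cap\Gamma(d^{j+1}).$$
*Also, $\pi(G_j)$ lies in $\Gamma(d^j)$ and contains the $2d^j$-th powers of primitive transvections. The same holds in each genus $g\ge3$.*

*Proof.* The inclusion $\pi(G_j)\subset\Gamma(d^j)$ follows from $[\Gamma(a),\Gamma(b)]\subset\Gamma(ab)$. The case $j=1$ is clear, so let $j\ge2$. Note that $X\cap G_j$ is normal in $X$.

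The relation $[e_{12}(a),e_{23}(b)]=e_{13}(ab)$ and (F2) show inductively that $\pi(\mathcal{AB}\cap G_i)$ contains the level-$d^i$ subgroup of $SL$ for all $i$. Since $d^{j+1}>2$, this settles $X=\mathcal{AB}$.

For symmetric $S$ put $u(S)=\left(\begin{smallmatrix}1&S\\0&1\end{smallmatrix}\right)$. For $e\in GL$ we have $[e,u(S)]=u(eSe^t-S)$. Let $E_{rs}$ be the matrix units and put $S_{rs}=E_{rs}+E_{sr}$. Take $e=e_{12}(d^{j-1})$ and $S=dS_{23},\,dS_{12},\,dE_{22}$ in turn. We find that $\pi(\mathcal A\cap G_j)$ contains
$$u(d^jS_{13}),\qquad u(2d^jE_{11}),\qquad u(d^jS_{12}+d^{2j-1}E_{11}).$$
We may permute the indices, and $\gcd(2d^j,d^{2j-1})$ divides $d^{j+1}$. So this group contains $u(S)$ for all $S\equiv0\pmod{d^{j+1}}$. This settles $\mathcal A$, and $\mathcal B$ is symmetric. The case $X=\mathcal M$ now follows from (F2). ∎

**Lemma 3.2.** *The image of $T$ in $G/G_2$ is killed by $d$. The exponent of $G/G_k$ divides a power of $d$. For $g\ge3$, the group $\gamma_k\mathcal M_{g,1}[d]$ has finite index in $\mathcal M_{g,1}$.*

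*Proof.* Given a bounding pair map $t_at_b^{-1}$, choose $\phi\in T$ with $\phi(a)=b$. Then $(t_at_b^{-1})^d=[t_a^d,\phi]\in G_2$. This gives the first claim.

By Lemma 3.1, $G/TG_2$ is a quotient of $\Gamma(d)/\Gamma(d^3)$. Hence $d^3$ kills $G/G_2$, and therefore every $G_i/G_{i+1}$. The same argument applies in fixed genus, where the groups are finitely generated. ∎

**Lemma 3.3.** *Let $F:G\to A$ be a function with $F(1)=0$. Then $C_F$ is pulled back from $G/G_k$ if and only if*
$$F(xz)=F(zx)=F(x)+F(z)\qquad(x\in G,\ z\in G_k).\tag{$*_k$}$$
*In that case $F$ factors through $G/G_{k+1}$.*

*Proof.* If $C_F$ is pulled back, then $C_F(x,z)=C_F(x,1)=0$, and likewise $C_F(z,x)=0$.

Conversely, $(*_k)$ makes $F|_{G_k}$ a homomorphism. This homomorphism is invariant under conjugation by $G$, because $zx=x(x^{-1}zx)$. It follows that $C_F(xz,y)=C_F(x,y)=C_F(x,yz)$. It also follows that $F$ vanishes on $G_{k+1}$, and so is constant on its cosets. ∎

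**Lemma 3.4.** *For $k\ge1$, the function $N:G\to(\mathbb Z/m_{k+1})^\times$ satisfies $(*_k)$, written multiplicatively. For $k\ge2$ there is $z_k\in G_k$ such that $N(z_k)=1+c\,m_k$ with $\gcd(c,d)=1$.*

*Proof.* Write $\pi(x)=1+dY$ and $\pi(z)=1+d^kZ$, with blocks $Y_{rs}$ and $Z_{rs}$. Expanding the determinant gives
$$N(xz)\equiv N(x)N(z)+d^{k+1}\operatorname{tr}(Y_{21}Z_{12})\pmod{d^{k+2}}.$$
So we need only show that the trace is even when $d$ is even and $k\ge2$.

Modulo $d$, the matrix $Y$ lies in the symplectic Lie algebra, and $Z$ is a sum of Lie brackets in it. The off-diagonal blocks of such a bracket have the form $S+S^t$. Since $Y_{21}$ is symmetric modulo $2$, the trace is even. The argument for $N(zx)$ is the same.

For the second claim, let $a=d$ if $k=2$, and $a=2d^{k-1}$ if $k\geq 3$. By Lemma 3.1, the commutator of $\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\d&1\end{smallmatrix}\right)$ lies in $\pi(G_k)$. Its lower right entry is $1-ad$, which has the required form. ∎

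The next lemma uses eyeglass twists; compare [FS]. For an invariant $v$ we write $v(x)=v(S_x)$.

**Lemma 3.5.** *Let $v$ be an additive invariant of $\mathcal S_{\mathbb Z}$ with values in an abelian group. Suppose that $v$ factors through $T/W$, where $W$ is normal in $T$. If $z\in T$ is central modulo $W$, then $v(xz)=v(x)+v(z)$ for all $x\in T$.*

*Proof.* We first show that $\pi(\mathcal A\cap x\mathcal Bx^{-1})\supset SL$.

Let $\alpha,\beta$ be disjoint curves bounding discs in the handlebodies with groups $\mathcal A$ and $x\mathcal Bx^{-1}$, respectively. Let $\gamma$ be a band sum of $\alpha$ and $\beta$. In the first handlebody, $t_\alpha$ extends as a disc twist and $t_\gamma t_\beta^{-1}$ extends as an annulus twist. The symmetric statement holds in the second. Hence
$$t_\gamma t_\alpha^{-1}t_\beta^{-1}\in\mathcal A\cap x\mathcal Bx^{-1}.$$
With $\omega$ the intersection form, this element acts on homology by $y\mapsto y\pm(\omega(y,\alpha)\beta+\omega(y,\beta)\alpha)$.

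Suppose $x\in\mathcal M_{g,1}$, and let $\alpha_i,\beta_i$ be the standard meridians. Apply this construction to the pairs $(\alpha_i,\beta_{g+1})$ and $(\alpha_{g+1},x\beta_i)$ for $i\le g$. We obtain the matrices $e_{i,g+1}(\pm1)$ and $e_{g+1,i}(\pm1)$, which generate $SL_{g+1}(\mathbb Z)$. As $g$ can be arbitrarily large, the claim follows.

Now choose $\mu$ as in (F1), moving $x$ away from $z$. By the claim there are $a\in\mathcal A$ and $b\in\mathcal B$ with $a=xbx^{-1}$ and $\pi a=\pi b=\pi\mu$. Then $\mu x\mu^{-1}=a'xb'$, where $a'=\mu a^{-1}\in\mathcal A\cap T$ and $b'=b\mu^{-1}\in\mathcal B\cap T$. Therefore
$$v(x)+v(z)=v(a'xb'z)=v(a'xzb')=v(xz).\qquad∎$$

**Proposition 3.6.** *For $k\ge2$, $Q_k$ is a finite abelian group killed by a power of $d$, and the sequence*
$$\mathcal H_k\to Q_k\xrightarrow{\ \nu_k\ }U_k\to1$$
*is exact.*

*Proof.* By Lemmas 3.3 and 3.4, $\nu_k$ is a well-defined map of monoids. Lens spaces show that it is onto, and it is trivial on integral homology spheres.

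Suppose $\nu_k(M)=1$. We have $N(z_k)^r\equiv1+rc\,m_k\pmod{d^{k+1}}$. So after adding copies of $S_{z_k}$, which is trivial in $Q_k$, we may assume that $|H_1(M)|\equiv\pm1\pmod{d^{k+1}}$. Then $M=S_x$ with $\pi(x)\in\Gamma(d^{k+1})$. Lemma 3.1 gives $x\in TG_k$, so $M$ lies in the image of $\mathcal H_k$. This proves exactness. Since $\mathcal H_k$ and $U_k$ are groups, so is $Q_k$.

Let $n$ be a power of $d$ that kills $G/G_k$, and put $F_i=\ker(\mathcal H_k\to\mathcal H_i)$. Every element of $F_i$ has the form $[S_z]$ with $z\in\gamma_iT$. For $i<k$, Lemma 3.5 applied to $\mathcal S_{\mathbb Z}\to\mathcal H_{i+1}$ gives
$$n[S_z]-[S_{z^n}]\in F_{i+1}.$$
But $S_{z^n}$ is trivial in $Q_k$. Hence $n^{k-1}$ kills the image of the finitely generated group $\mathcal H_k$. Finally, the order of $U_k$ divides a power of $d$. ∎

## 4. The Casson invariant on finite-index subgroups

Fix $g\ge3$, and let $T_g$ be the Torelli group in genus $g$. Let $\tau_1,\tau_2$ be the first two Johnson homomorphisms. They are defined on $J_1=T_g$ and on the Johnson kernel $J_2=K=\ker\tau_1$. Let $\sigma$ be Meyer's signature cocycle on $Sp_{2g}(\mathbb Z)$ [Mey]. We use two theorems. Their signs depend on conventions and play no role.

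**Morita** [Mo, §§5–6]. The restriction $\lambda|_K$ is a nonzero homomorphism. There are a crossed homomorphism $\kappa:\mathcal M_{g,1}\to H$ and a function $\delta:\mathcal M_{g,1}\to\mathbb Z$ such that
$$\delta(xy)=\delta(x)+\delta(y)\pm3\sigma(\pi x,\pi y)\pm\omega(\kappa(x^{-1}),\kappa(y)).\tag{1}$$
Moreover, $q=24\lambda\pm\delta$ is a homomorphism $K\to\mathbb Z$ that factors through $\tau_2$.

**Deligne** [De]. Consider the central $\mathbb Z$-extension of $Sp_{2g}(\mathbb Z)$ induced by the universal cover of $Sp_{2g}(\mathbb R)$. Every finite-index subgroup of this extension contains $2\mathbb Z$.

The class of $\sigma$ is $\pm4$ times the class of this extension. The preimage of a finite-index subgroup of $Sp_{2g}(\mathbb Z)$ is finitely generated, so its abelianization is residually finite. By Deligne's theorem, its commutator subgroup contains $2\mathbb Z$. Thus:

(a) *Every finite-index subgroup of $Sp_{2g}(\mathbb Z)$ has a relation $\prod[X_i,Y_i]=1$ on whose class in $H_2$ the cocycle $\sigma$ takes the value $\pm8$.*

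We also need the following.

(b) *For $i=1,2$ and $r\ge1$, some finite-index normal subgroup $\Lambda\subset\mathcal M_{g,1}$ satisfies $\tau_i(\Lambda\cap J_i)\subset r\,\tau_i(J_i)$.*

To prove (b), let $\Pi$ be the fundamental group of the surface, and put $\mathcal L=\gamma_{i+1}\Pi/\gamma_{i+2}\Pi$. The target $\operatorname{Hom}(H,\mathcal L)$ of $\tau_i$ is finitely generated. So there is $r'\geq 1$ with
$$\tau_i(J_i)\cap r'\operatorname{Hom}(H,\mathcal L)\subset r\tau_i(J_i).$$
The group $(\Pi/\gamma_{i+2}\Pi)/r'\mathcal L$ is finitely generated and nilpotent, hence residually finite. It therefore has a finite characteristic quotient into which $\mathcal L/r'\mathcal L$ injects. Take $\Lambda$ to be the kernel of the action on this quotient.

### Proof of Theorem C

Let $\Lambda$ have finite index, and write $\lambda(\Lambda\cap K)=n\mathbb Z$ with $n\ge1$. We must show that $n=1$.

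Using (b), choose a finite-index normal subgroup $\Lambda_1$ of $\mathcal M_{g,1}$, contained in $\Lambda$, such that modulo $24n$ we have $\kappa\equiv0$ on $\Lambda_1$ and $q\equiv0$ on $\Lambda_1\cap K$. Let $I$ be its index, and put $r=24nI$. Using (b) again, choose a finite-index subgroup $\Lambda_2\subset\Lambda_1$ with $\tau_1(\Lambda_2\cap T_g)\subset r\tau_1(T_g)$.

By (1), the map $x\mapsto(\delta(x),\pi x)$ is a homomorphism from $\Lambda_1$ to the central extension of $Sp_{2g}(\mathbb Z)$ by $\mathbb Z/24n$ defined by $\pm3\sigma$. Apply (a) to $\pi(\Lambda_2)$, and lift $X_i,Y_i$ to $x_i,y_i\in\Lambda_2$. Then
$$t_0=\prod[x_i,y_i]\in\Lambda_2\cap T_g,\qquad\delta(t_0)\equiv\pm24\pmod{24n}.$$

Choose $s\in T_g$ with $\tau_1(t_0)=r\tau_1(s)$, and put $t=t_0(s^I)^{-24n}$. Then $t\in\Lambda_1\cap K$. Since $\delta$ is a homomorphism modulo $24n$ on $\Lambda_1\cap T_g$, we still have $\delta(t)\equiv\pm24$. Also $q(t)\equiv0$. Hence $\lambda(t)\equiv\pm1\pmod n$. But $n$ divides $\lambda(t)$, so $n=1$. ∎

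**Remark.** Let $D\subset \mathcal M_{g,1}$ be generated by the $d$-th powers of Dehn twists. Perron's formula assigns $\lambda(S_t)$, reduced modulo $d$, to a product $ty$ with $t\in T_g$ and $y\in D$. The subgroup $D\gamma_3T_g$ has finite index. Indeed, $\pi D=\Gamma_g(d)$, and $T_g/(T_g\cap D)\gamma_3T_g$ is nilpotent and generated by finitely many torsion elements. Theorem C and (F4) therefore give $t\in D\cap T_g$ with $\lambda(S_t)=1$. So for every $d\geq2$ the formula does not even define a function on $\mathcal M_{g,1}[d]$.

### Proof of Theorem A, parts 1 and 2

As in [MM] and [Fa], we combine an element of Casson invariant one with Habiro's classification.

By Theorem C and Lemma 3.2, for every $k$ there is
$$t_k\in T\cap G_k\quad\text{with}\quad\lambda(t_k)=1.\tag{2}$$
For $k\le4$, the class of $S_{t_k}$ generates $\mathcal H_k$ by (F4), and it is trivial in $Q_k$. Part 1 now follows from Proposition 3.6.

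For part 2, suppose $F$ satisfies $(*_k)$ with $k\in\{2,3\}$. By Lemma 3.3 and part 1, $F=f\circ\nu_{k+1}$ for some $f$. By Lemma 3.4,
$$\nu_{k+1}(xz)=\nu_{k+1}(zx)=\nu_{k+1}(x)\nu_{k+1}(z)\qquad(x\in G,\ z\in G_k).$$
Since $m_{k+1}$ divides $m_k^2$, the powers of $z_k$ show that $\nu_{k+1}(G_k)=\ker(U_{k+1}\to U_k)$. So $(*_k)$ for $f\circ\nu_{k+1}$ is exactly the stated condition on $f$. This proves both directions. ∎

## 5. Sharpness: proof of Theorem A, part 3

By restriction, it suffices to treat $d=p\ge5$. Let $\zeta$ be a primitive $p$-th root of unity, and put $\mathcal O=\mathbb Z[\zeta]$ and $h=\zeta-1$. Thus $\mathcal O/h=\mathbb Z/p$. Let $I_p$ be the $SO(3)$ quantum invariant, normalized by $I_p(S^3)=1$. It is multiplicative under connected sum.

We use the following results of Gilmer and Masbaum [GM1, GM2].

* In each genus, the $SO(3)$ TQFT contains a free $\mathcal O$-lattice $\Lambda_0$, on which the mapping class group acts up to roots of unity.
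* The lattice has a basis indexed by colorings of the lollipop tree. Each basis vector is a combination of colored graphs with the given stick colors $2a_1,\dots,2a_g$. It is called *odd* if $\sum a_i$ is odd.
* The odd vectors span a subrepresentation of $\Lambda_0/h\Lambda_0$. The actions on this subrepresentation and on the quotient both factor through $Sp_{2g}(\mathbb Z/p)$.

Let $\Lambda_1$ be spanned by $h\Lambda_0$ and the odd vectors, and put $\Lambda_{i+2}=h\Lambda_i$. Each $x\in G$ then acts by an operator $\tilde x$ with $(\tilde x-1)\Lambda_i\subset\Lambda_{i+1}$. Taking commutators, each $z\in G_4$ acts by an operator $\tilde z$ with $(\tilde z-1)\Lambda_i\subset\Lambda_{i+4}$.

Let $\varnothing\in\Lambda_0$ be the empty skein, and let $\ell:\Lambda_0\to\mathcal O$ be evaluation of skeins in $S^3$. Then $w(\tilde x)=\ell(\tilde x\varnothing)$ equals $I_p(S_x)$ up to a root of unity.

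An odd vector has a stick of nonzero color, and some sphere in $S^3$ meets the graph in just one point, on that stick. So $\ell$ vanishes on odd vectors. It follows that
$$\ell(\Lambda_i)\subset h^{\lceil i/2\rceil}\mathcal O.$$
For $x\in G$ and $z\in G_4$ we get $w(\tilde x)\equiv1\pmod h$ and $w(\tilde z)\equiv1\pmod{h^2}$. Moreover,
$$w(\tilde x\tilde z)-w(\tilde x)w(\tilde z)=\ell\big((\tilde x-1)(\tilde z-1)\varnothing\big)-(w(\tilde x)-1)(w(\tilde z)-1)\in h^3\mathcal O.$$
The same holds for $\tilde z\tilde x$.

Since $\bar h\equiv-h\pmod{h^2}$, we can define $\Phi_p(M)\in\mathbb Z/p$ for $M\in\mathcal S[p]$ by
$$|I_p(M)|^2\equiv1+\Phi_p(M)h^2\pmod{h^3}.$$
This invariant is additive, and we have just shown that it satisfies $(*_4)$. Lemma 3.3 gives the two factorization claims.

For the Poincaré sphere, up to conjugation and a root of unity, $I_p$ is given by the terminating sum [Le, Ha2]
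$$\frac1{1-\zeta}\sum_{n\ge0}\zeta^n(1-\zeta^{n+1})\cdots(1-\zeta^{2n+1})\equiv1-6h+45h^2\pmod{h^3}.$$
Its conjugate is congruent to $1+6h+39h^2$. Hence $\Phi_p=48\ne0$ on this manifold. Compare the invariant $\lambda_2-18\lambda^2+3\lambda$ of [PR2], which takes the value $24$ there.

It remains to determine $Q_5$. By Proposition 3.6 and (2), $\ker\nu_5$ is the image of $\ker(\mathcal H_5\to\mathcal H_4)$. It is therefore cyclic by (F4). Its elements have the form $[S_z]$ with $z\in\gamma_4T$, and $p[S_z]=[S_{z^p}]$ by Lemma 3.5. Fourfold commutators are multilinear modulo $G_5$, so Lemma 3.2 gives $z^p\in G_5$. Thus $\ker\nu_5$ has order at most $p$. Since $\Phi_p$ is nonzero on it, $(\nu_5,\Phi_p)$ is an isomorphism. ∎

## 6. All nilpotent quotients

The main step in the proof of Theorem B is the following upper bound. It is uniform in the genus.

**Proposition 6.1.** *Fix $k$, and let $v:\mathcal S_{\mathbb Z}\to V=\mathcal H_k/d^k\mathcal H_k$ be the natural map. There are an integer $m$ and a subgroup $V_0\subset V$ such that $v(T\cap G_m)\subset V_0$ and $8V_0$ is cyclic.*

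*Proof.* Put $n=d^k$.

**Step 1: a nilpotent quotient of $T$.** Let $W$ be the set of $w\in T$ such that $v(xw')=v(x)$ for all $x\in T$ and all $\mathcal M$-conjugates $w'$ of $w$. This is a normal subgroup of $\mathcal M$ containing $\gamma_kT$. Put
$$E=\mathcal M/W,\qquad P=T/W,\qquad Z=Z(P).$$
By Lemma 3.5, $v|_Z$ is a homomorphism, and $v(xz^n)=v(x)$ for all $z\in Z$. As $Z$ is normal in $E$, the definition of $W$ shows that $n$ kills $Z$. Hence $n$ kills every upper central factor of the nilpotent group $P$. So the exponent of $P$ divides a power of $d$.

By (F3), $G$ acts nilpotently on $P^{\rm ab}$. Indeed, it acts nilpotently on $\Lambda^3H\otimes\mathbb Z/d^s$ for every $s$. The image of $B_2$ is zero if $d$ is odd, and is fixed by $G$ if $d$ is even.

The lower central factors of $P$ are quotients of tensor powers of $P^{\rm ab}$. So $P$ has a finite series of $G$-invariant normal subgroups on whose factors $G$ acts trivially. By Kaloujnine's theorem, the image of $G$ in $\operatorname{Aut}P$ is nilpotent. Thus some $G_j$ centralizes $P$.

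Let $C$ be the centralizer of $P$ in $E$. Then $C\cap P=Z$ is central in $C$, and conjugation gives an action of $Sp=E/P$ on $C$. Put $L_0=d^{j+1}$. Lemma 3.1 gives:

$(\dagger)$ *Every element of $\Gamma(L_0)$ lifts to $C$. Every element of $GL\cap\Gamma(L_0)$ has a lift to $C$ that comes from $\mathcal{AB}$.*

**Step 2: making the action on the centre trivial.** This step is in the spirit of the stability theorem of Calegari and Emerton [CE]; compare also [HM, Lemma 6.1].

By a lemma of Mal'cev (see [Se, Chapter 6]), there is a power $r$ of $n$ with the following property: in any nilpotent group of class at most $3$, every product of $r$-th powers is an $n$-th power. Put
$$L_1=rL_0,\qquad C_1=C\cap\pi^{-1}\Gamma(L_1),\qquad Z'=[C_1,C_1]\cap P.$$
We claim that $Sp$ acts trivially on $Z'$.

Let $z=\prod[c_i,c_i']\in Z'$ with $c_i,c_i'\in C_1$. Take any $g\geq3$ such that all $\pi c_i$ and $\pi c_i'$ lie in $\Gamma_g(L_1)$. Let $X\subset Sp_{2g+2}(\mathbb Z)$ be the unipotent radical of the stabilizer of one of the two basis vectors of the last handle. It is a torsion-free Heisenberg group normalized by $Sp_{2g}(\mathbb Z)$. The two choices of $X$ together generate $Sp_{2g+2}(\mathbb Z)$. So it suffices to show that $X$ fixes $z$.

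The group $\tilde X=C\cap\pi^{-1}X$ is nilpotent of class at most $3$. Let $O$ be the subgroup generated by its $r$-th powers. It is normalized by $\tilde X$ and by all $c_i,c_i'$. It has two further properties.

* $O\cap Z=1$. An element of this intersection has the form $y^n$ with $y\in\tilde X$. Since $X$ is torsion-free, $y\in Z$, and so $y^n=1$.
* $\pi(O)\supset X\cap\Gamma(L_1)$. The latter group is generated by the $L_1$-th powers of the root elements of $X$, and their $L_0$-th powers lift to $\tilde X$ by $(\dagger)$.

Let $u\in X$, and let $c$ be one of the $c_i,c_i'$. Then ${}^uc\,c^{-1}$ projects to $[u,\pi c]\in X\cap\Gamma(L_1)$, so it lies in $ZO$. Central factors do not change commutators. Hence ${}^uz\,z^{-1}\in O\cap Z=1$, which proves the claim.

**Step 3: passing to $H_2$.** Put $L=L_1^3$. Lemma 3.1, applied at level $L_1$, shows that $\pi[C_1,C_1]\supset\Gamma(L)$. So $\Delta=[C_1,C_1]\cap\pi^{-1}\Gamma(L)$ is a central extension
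$$1\to Z'\to\Delta\to\Gamma(L)\to1 .$$
Let $\varepsilon:H_2(\Gamma(L))\to Z'$ be the associated homomorphism. It sends the class of a relation $\prod[X_i,Y_i]=1$ to the product of the commutators of lifts. Its image is $[\Delta,\Delta]\cap P$. By Step 2, the homomorphism
$$\theta=v\circ\varepsilon:H_2(\Gamma(L))\to V$$
is invariant under conjugation by $Sp$. Put $V_0=\operatorname{im}\theta$.

The subgroup $[\Delta,\Delta]$ is normal in $E$, and its image in $Sp$ contains $\Gamma(L^3)$. So for large $m'$, the image of $G_{m'}$ in $E$ lies in $P[\Delta,\Delta]$. Taking further commutators with $G$ and using the series from Step 1, we find $m$ such that the image of $G_m$ lies in $[\Delta,\Delta]$. Thus $v(T\cap G_m)\subset V_0$.

**Step 4: tensoring with $E_8$.** Since $H_2(Sp)=\mathbb Z$, it remains to show that $8\theta(\xi)=0$ whenever $\xi\in H_2(\Gamma(L))$ maps to zero in $H_2(Sp)$. Choose $g\ge3$ such that $\xi$ is represented in $H_2(\Gamma_g(L))$ by a class that dies in $H_2(Sp_{2g}(\mathbb Z))$.

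Let $b$ be a unimodular symmetric lattice of rank $s$. Then $\mathbb Z^{2g}\otimes b$ is a unimodular symplectic lattice. So $X\mapsto X\otimes1$ defines a homomorphism
$$f_b:Sp_{2g}(\mathbb Z)\to Sp_{2gs}(\mathbb Z),$$
well defined up to conjugacy and preserving level $L$. Put $\theta_b=\theta(f_{b*}\xi)$. Then $\theta_{\langle1\rangle}=\theta(\xi)$. Let $\mathbb H$ be the hyperbolic plane. We prove three identities.

*(i) $\theta_{b\oplus b'}=\theta_b+\theta_{b'}$.*

It suffices to show that lifts to $\Delta$ of elements in two complementary symplectic blocks commute. Let $c\in\Delta$ lie over the first block. By Step 2, the map $Y\mapsto{}^Yc\,c^{-1}$ is a homomorphism from the full integral symplectic group of the second block to $Z'$. That symplectic group is perfect, so the homomorphism is trivial.

*(ii) $\theta_{\mathbb H}=0$.*

The image of $f_{\mathbb H}$ preserves two complementary Lagrangians, so we may assume that it lies in $GL$. Two lifts to $C$ of the same matrix differ by a central element of $C$. We may therefore compute $\varepsilon(f_{\mathbb H*}\xi)$ with the lifts from $\mathcal{AB}$ given by $(\dagger)$. The result comes from $\mathcal{AB}\cap T$, on which $v$ vanishes.

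*(iii) $\theta_{E_8}=\theta_{\mathbb H^4}$.*

The lattices $E_8$ and $\mathbb H^4$ are even and unimodular, of rank $8$ and determinant $1$. They are therefore isometric over every $\mathbb Z_p$, and hence modulo $L$. By (F2), we can choose representatives $f_1$ of $f_{E_8}$ and $f_0$ of $f_{\mathbb H^4}$ that are congruent modulo $L$. We obtain a homomorphism
$$f:Sp_{2g}(\mathbb Z)\to\Gamma(L)\rtimes Sp,\qquad X\mapsto\big(f_1(X)f_0(X)^{-1},\,f_0(X)\big).$$
By Step 2, $\Delta\rtimes Sp$ is a central extension of $\Gamma(L)\rtimes Sp$ by $Z'$. The map
$$\Delta\times\Delta\to\Delta\rtimes Sp,\qquad(c_1,c_0)\mapsto(c_1c_0^{-1},\pi c_0)$$
is a homomorphism. For $X\in\Gamma_g(L)$, it sends a lift of $(f_1X,f_0X)$ to a lift of $f(X)$. So the value of this central extension on $f_*\xi$ is
$$\varepsilon(f_{1*}\xi)\,\varepsilon(f_{0*}\xi)^{-1}.$$
But $f$ is defined on all of $Sp_{2g}(\mathbb Z)$, where $\xi$ dies. Hence $f_*\xi=0$, and (iii) follows.

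Finally, the classification of odd indefinite unimodular lattices gives $E_8\oplus\langle-1\rangle\cong\langle1\rangle^8\oplus\langle-1\rangle$. By (i)–(iii),
$$8\theta(\xi)=\theta_{E_8}=\theta_{\mathbb H^4}=0.\qquad∎$$

### Proof of Theorem B

By Proposition 3.6 and compactness, there is an exact sequence $\widehat{\mathcal H}\to\widehat Q\to\widehat U\to1$. The kernel of the first map is $R=\bigcap_mR_m$, where the subgroups $R_m=\ker(\widehat{\mathcal H}\to Q_m)$ are open and decreasing.

By (2), each $R_m$ contains an element with $\lambda=1$. By compactness, so does $R$. Hence $\lambda(R)=\mathbb Z_d$.

Fix $k$, and take $V,V_0,m$ as in Proposition 6.1. We claim that $R$ maps into $V_0$. Integral homology spheres are dense in $\widehat{\mathcal H}$. So any element of $R$ has the same image in $V$ as some integral homology sphere $M$ whose class lies in $R_{m+1}$. Write $M=S_z$ with $z\in G_{m+1}$. The lower right block $D$ of $\pi(z)$ is invertible over $\mathbb Z$, so
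$$\pi(z)=\begin{pmatrix}*&B\\B'&D\end{pmatrix}=\begin{pmatrix}1&BD^{-1}\\0&1\end{pmatrix}\begin{pmatrix}(D^t)^{-1}&0\\B'&D\end{pmatrix}.$$
Both factors lie in $\Gamma(d^{m+1})$. By Lemma 3.1, they lift to $a\in\mathcal A\cap G_m$ and $b\in\mathcal B\cap G_m$. Then $M=S_{a^{-1}zb^{-1}}$ with $a^{-1}zb^{-1}\in T\cap G_m$. This proves the claim.

It follows that $8R$ has cyclic image in every $\mathcal H_k/d^k\mathcal H_k$. So $8R$ is a quotient of $\mathbb Z_d$. The map $\lambda$ sends it onto $8\mathbb Z_d\cong\mathbb Z_d$. A continuous surjective endomorphism of $\mathbb Z_d$ is injective, so $\lambda$ is injective on $8R$. Therefore $8(R\cap\ker\lambda)=0$.

Now let $d$ be odd. Then $8$ is invertible, so $\lambda:R\to\mathbb Z_d$ is an isomorphism and $\widehat{\mathcal H}=R\oplus\ker\lambda$. Also $\widehat U=1+d\mathbb Z_d$ is a free $\mathbb Z_d$-module of rank one. Hence $\widehat Q\cong\widehat U\times\widehat{\mathcal H}/R$, which is the stated decomposition.

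For the last assertion, let $\rho\in R$ be the element with $\lambda(\rho)=1$. Extend $v$ continuously to $\widehat{\mathcal H}$, and put $c=v(\rho)$. Then $v-c\lambda$ vanishes on $R$. By the splitting, it extends to a continuous homomorphism $\widehat Q\to\mathbb Z/d^j$, which factors through some $Q_m$. Conversely, any extension that factors through some $Q_m$ must vanish on $\rho$. This forces $c=v(\rho)$. ∎
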